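\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\opn}{\overline{\mathfrak n}}
\newcommand{\p}{\mathfrak p}
\newcommand{\z}{\mathfrak z}
\newcommand{\lf}{\mathfrak l}
\newcommand{\tf}{\mathfrak t}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\bb}{\mathbf b}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Cross-sections and Poisson q-W algebras]{Cross-sections, projection operators and brackets for Poisson q-W algebras}
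\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Weyl group elements $s$ for which the slice $N_sZs^{-1}$ underlying a Poisson q-W algebra is a cross-section for the conjugation action of $N$ on $NZs^{-1}N$. Using total positivity we prove that a divisibility condition in the braid monoid, known to be sufficient, is also necessary. For all these elements we express the projection operator onto the q-W algebra as a power of one explicit polynomial substitution, find the least exponent, and obtain a closed formula for the Poisson bracket.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we find the exact range of the cross-section theorem on which the definition of Poisson q-W algebras rests, and we describe these algebras explicitly in the whole of that range.

Let $G$ be a simply connected complex semisimple group, $P=LN$ a standard parabolic subgroup, and $s\neq1$ a Weyl group element which permutes the simple roots of $L$. These data determine subgroups $Z\subset L$, $N_s\subset N$, varieties $\Sigma=N_sZs^{-1}$ and $\cC=NZs^{-1}N$, and the conjugation map
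\begin{equation}\label{kappa}
\kappa:N\times\Sigma\to\cC,\qquad (n,\sigma)\mapsto n^{-1}\sigma n .
\end{equation}
When $\kappa$ is an isomorphism, the algebra $\CC[\Sigma]\simeq\CC[\cC]^N$ inherits a bracket from the Semenov-Tian-Shansky bracket on $G$. This is the Poisson q-W algebra. Sevostyanov \cite{S1} proved that $\kappa$ is an isomorphism when the positive roots are constructed from the spectral decomposition of $s$. For these systems of positive roots he expressed in \cite{S2} the projection operator $\Pi:\CC[\cC]\to\CC[\cC]^N$ as a product of $\dim N$ rational substitutions of Zhelobenko type, and gave two descriptions of the bracket. Quantum versions of the substitutions are constructed in \cite{S3}.

The question of when $\kappa$ is an isomorphism goes back to Steinberg \cite{St}, who considered Coxeter elements of minimal length, and to Spaltenstein, who found a Coxeter element for which it is not (see \cite[0.4]{HL}). He and Lusztig \cite{HL} treated elliptic elements of minimal length, Duan \cite{D} elements in good position, and Nie, Tan and Yu \cite{NTY} quasi-convex elements. Extending the method of \cite{HL}, Malten \cite{M} showed that $\kappa$ is an isomorphism if for some $d$
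\begin{equation}\label{Bd}
\bb(s^{-1})^d\ \text{ is left divisible by }\ \bb(w_P).
\end{equation}
Here $\bb(w)$ is the lift of $w$ to the positive braid monoid, and $w_P=w_Lw_0$ is the product of the longest elements of the Weyl groups of $L$ and $G$. All these results give sufficient conditions.

Our main result, Theorem \ref{main}, is the converse: \emph{$\kappa$ is an isomorphism if and only if it is injective, and this happens if and only if \eqref{Bd} holds for some $d$}. One may always take $d=\dim N-\ell(s)+1$. It is stated in \cite{M} that the converse is false, on the basis of an example in type $A_6$. A short independent calculation in Remark \ref{A6} shows that over $\CC$ the map $\kappa$ in that example is not an isomorphism.

The fibres of $\kappa$ are the sets of fixed points of certain polynomial maps $N\to N$. We choose a one-parameter family of such maps which is compatible with total positivity. If $\kappa$ is an isomorphism, the fixed point is a polynomial in the parameter. Positivity forces its degree to bound the degrees of the simple root coordinates of all iterates, and from this bound we deduce \eqref{Bd}.

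The theorem also describes the projection operator. For every $s$ for which $\kappa$ is an isomorphism we have $\Pi=(\tau^*)^d$, where $\tau$ is a single substitution given by matrix elements, with no denominators other than constants. The admissible exponents $d$ are exactly those in \eqref{Bd} (Proposition \ref{proj}). The iteration behind this formula is the one used in \cite[3.7]{HL} to invert $\kappa$ for good elliptic elements.

Finally, Theorem \ref{bracket} gives a closed formula for the bracket on $\Sigma$ in the same generality. It has the Semenov-Tian-Shansky form, with the r-matrix replaced by an explicit operator depending polynomially on the point of $\Sigma$. The existence of the reduced bracket was studied in \cite{S1,M,B}, and for ordinary W-algebras a closed formula was found in \cite{DKV}. The formula with a constant r-matrix proposed in \cite[Proposition 3.3]{S2} needs our additional terms already for $SL_3$ (Remark \ref{SL3}). We work over $\CC$ throughout, and we do not consider twisted or quantum groups.

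\section{Projection operators for q-W algebras}\label{s2}

In this section we state the main theorem, prove the parts of it which do not involve positivity, and derive the formula for $\Pi$. We start with the Bruhat decomposition.

Let $H\subset G$ be a maximal torus, $B_\pm=HN_\pm$ opposite Borel subgroups, and $W$ the Weyl group, with length function $\ell$. Let $\alpha_i$, $s_i$, $\omega_i$, $e_i$, $f_i$ be the simple roots, simple reflections, fundamental weights and Chevalley generators. Put $x_i(a)=\exp(ae_i)$, $y_i(a)=\exp(af_i)$. Lie algebras are denoted by Gothic letters and the Killing form by $\langle\cdot,\cdot\rangle$. We write $P_\pm$ for the projections onto $\n_\pm$ given by the root decomposition, and use similar notation for other sums of root spaces. An element of $W$ and its representative in $G$ are denoted by the same letter.

For $w\in W$ put
$$
N(w)=N_+\cap wN_-w^{-1},\qquad S(w)=N(w)wH\subset wB_- .
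$$
Multiplication $S(w)\times N_+\to B_+wB_+$ is an isomorphism. If $\ell(ww')=\ell(w)+\ell(w')$, then $N(ww')=N(w)\cdot wN(w')w^{-1}$ and $S(ww')=S(w)S(w')$. Let $\nu_+(g)$ be the $N_+$-component of $g\in B_+wB_+$, and define
$$
\Psi_g:N_+\to N_+,\qquad \Psi_g(n)=\nu_+(ng).
$$
If $g\in B_+wB_+$, $g'\in B_+w'B_+$ and $\ell(ww')=\ell(w)+\ell(w')$, the facts just recalled give
\begin{equation}\label{Psi}
\Psi_{gg'}=\Psi_{g'}\circ\Psi_g,\qquad \Psi_{hm}(n)=h^{-1}nhm,\qquad \Psi_g(un)=\Psi_g(n)
\end{equation}
for $h\in H$, $m\in N_+$, $u\in N(w)$.

A \emph{gallery} with word $(i_1,\ldots,i_p)$ is a sequence $\bg=(g_1,\ldots,g_p)$ with $g_k\in B_+s_{i_k}B_+$. Its \emph{type} is the positive braid $\bb(s_{i_1})\cdots\bb(s_{i_p})$. We put $\Psi_\bg=\Psi_{g_p}\circ\cdots\circ\Psi_{g_1}$. The next lemma is a form of \cite[2.9]{HL}.

\begin{lemma}\label{gal}
For every word representing the type of $\bg$ there is a gallery $\bg'$ with that word such that $\Psi_{\bg'}=\Psi_\bg$.
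\end{lemma}

\begin{proof}
It suffices to consider one braid relation. Multiply the terms of $\bg$ corresponding to one side of the relation and factorize the product according to the other side. By \eqref{Psi} this does not change $\Psi_\bg$.
\end{proof}

Now fix a set $\Gamma_0$ of simple roots and an element $s\neq1$ of $W$ with $s\Gamma_0=\Gamma_0$. Let $P=LN$ be the corresponding standard parabolic subgroup and $\overline N$ the unipotent radical of the opposite one. Let $Z$ be generated by $[L,L]$ and by the centralizer of $s$ in $H$. Since $s$ permutes the positive roots of $L$, the group $N_s=N\cap s^{-1}\overline Ns$ equals $N(s^{-1})$. Note also that $N=N(w_P)$. The setting of \cite{S1,S2} is a special case, in which $s$ fixes every root of $L$.

Along with $\Sigma=N_sZs^{-1}$ and $\cC=NZs^{-1}N$ we use
$$
\tS=N_sLs^{-1},\qquad \tC=NLs^{-1}N .
$$

\begin{lemma}\label{dec}
The map $N_s\times L\times N\to\tC$, $(u,l,n)\mapsto uls^{-1}n$, is an isomorphism. The component $l$ is unchanged by left and right multiplication by $N$, and $\cC$ is given by the condition $l\in Z$.
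\end{lemma}

\begin{proof}
We have $N=N_s\cdot(N\cap s^{-1}Ns)$, and $L$ normalizes both factors. Hence $Nls^{-1}N=N_sls^{-1}N$ for each $l\in L$. It remains to note that
$$
s\cdot uls^{-1}n=(sus^{-1})(sls^{-1})n
$$
is the decomposition in the big cell $\overline NLN\simeq\overline N\times L\times N$.
\end{proof}

For $g=uls^{-1}n\in\tC$ put $\nu(g)=n$, and define
$$
\tau(g)=\nu(g)\,g\,\nu(g)^{-1},\qquad \Phi_g:N\to N,\quad \Phi_g(n')=\nu(n'g).
$$
The identity $\nu(gn)=\nu(g)n$ and induction on $k$ give, for $n,n'\in N$,
\begin{equation}\label{iter}
\Phi^k_{ngn^{-1}}(n')=\Phi_g^k(n'n)n^{-1},\qquad \tau^k(g)=\Phi_g^k(1)\,g\,\Phi_g^k(1)^{-1}.
\end{equation}
Moreover, $ngn^{-1}\in\tS$ if and only if $\Phi_g(n)=n$. So the fibre of $\kappa$ over $g$ is identified with the set of fixed points of $\Phi_g$. The same holds for the map $\widetilde\kappa:N\times\tS\to\tC$ defined by the formula in \eqref{kappa}.

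Let $\theta_0:N_+\to N_+\cap L$ be the projection with kernel $N$. For $g\in B_+s^{-1}B_+$ we have $\nu_+(g)=\theta_0(\nu_+(g))\nu(g)$, and the first factor is determined by the component $l$ of $g$. Therefore Lemma \ref{dec} gives
\begin{equation}\label{PsiPhi}
\Psi_g(n)=\theta_0(\nu_+(g))\,\Phi_g(n),\qquad n\in N,\ g\in B_+s^{-1}B_+ .
\end{equation}

If $g\in\tS$, then $sg\in\overline NL$, so $\Phi_g(n)$ is the $N$-component of $g^{-1}ng\in\overline NLN$. The same argument applies to $\Psi_\sigma$ for $\sigma\in S(w)$. Thus these maps fix $1$, and their differentials at $1$ are
\begin{equation}\label{diff}
d_1\Phi_g=P_\n\Ad(g^{-1})|_\n,\qquad d_1\Psi_\sigma=P_+\Ad(\sigma^{-1})|_{\n_+}.
\end{equation}

\begin{theorem}\label{main}
For each $d\geq1$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\bb(s^{-1})^d$ is left divisible by $\bb(w_P)$;
\item[(ii)] the map $\Phi_g^d$ is constant for every $g\in\cC$;
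\item[(iii)] $\tau^d(\cC)\subset\Sigma$.
\end{enumerate}
The following conditions are also equivalent:
\begin{enumerate}
\item[(a)] the map $\kappa:N\times N_sZs^{-1}\to NZs^{-1}N$ is an isomorphism;
\item[(b)] $\kappa$ is injective;
\item[(c)] condition {\rm(i)} holds for some $d$;
\item[(d)] condition {\rm(i)} holds for $d=\dim N-\ell(s)+1$.
\end{enumerate}
\end{theorem}

The implications (c)$\Rightarrow$(a) and (c)$\Rightarrow$(d) are due to \cite{HL,M}; we include short proofs. The main new implications, (ii)$\Rightarrow$(i) and (b)$\Rightarrow$(c), are proved in Section \ref{s3}.

\begin{proof}[Proof of the other implications]
First we check that conditions (ii), (iii) and (b) do not change if $\cC,\Sigma,\kappa$ are replaced by $\tC,\tS,\widetilde\kappa$. Conjugation by $L$ preserves $\tS$, so $\Phi_{lgl^{-1}}(lnl^{-1})=l\Phi_g(n)l^{-1}$ for $l\in L$. Let $T$ be the connected centre of $L$. Since $\tf=\tf^s\oplus(1-s)\tf$, the homomorphism $Z\times T\to L$, $(z,t)\mapsto zts^{-1}t^{-1}s$, is surjective. Hence every element of $\tC$ is $T$-conjugate to an element of $\cC$. As $\tS\cap\cC=\Sigma$, the claim follows.

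(i)$\Rightarrow$(ii). Let $g\in N_sHs^{-1}N$. Then $\Phi_g=\Psi_g|_N$ by \eqref{PsiPhi}, and $\Psi_g^d=\Psi_\bg$ for a gallery of type $\bb(s^{-1})^d$. By Lemma \ref{gal} we may assume that its word begins with a reduced word for $w_P$. Then $\Psi_\bg$ is constant on $N(w_P)=N$ by \eqref{Psi}.

The set of $g\in\tC$ for which $\Phi_g^d$ is constant is closed and stable under conjugation by $L$. So it suffices to show that the $L$-conjugates of $Hs^{-1}$ are dense in $Ls^{-1}$. Choose $h\in H$ with $\alpha_i(h)=c$ for all $i$. The span of the root vectors of $\lf$ of height $k\ne0$ is $s$-stable, and $\Ad(hs^{-1})$ acts on it as $c^k\Ad(s^{-1})$. For generic $c$ we get $\h+(1-\Ad(hs^{-1}))\lf=\lf$. Thus the conjugation map $L\times Hs^{-1}\to Ls^{-1}$ has surjective differential at $(1,hs^{-1})$ and is dominant.

(ii)$\Rightarrow$(iii) and (a). The constant value $\Phi_g^d(1)$ is the unique fixed point of $\Phi_g$. By \eqref{iter}, $g\mapsto(\Phi_g^d(1),\tau^d(g))$ is a morphism $\cC\to N\times\Sigma$ inverse to $\kappa$.

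(iii)$\Rightarrow$(ii). Applying (iii) to $ngn^{-1}$ and using \eqref{iter}, we see that $\Phi_g^d(N)$ consists of fixed points of $\Phi_g$. In particular $\widetilde\kappa$ is surjective. Its source and target are irreducible of the same dimension, so its generic fibre is finite. For generic $g$ the connected set $\Phi_g^d(N)$ is therefore a point, and by continuity this holds for all $g$.

(c)$\Rightarrow$(d). The closures $Y_k$ of $\Phi_g^k(N)$ are irreducible and form a decreasing sequence, which is stationary as soon as two consecutive terms coincide. By (c) and (i)$\Rightarrow$(ii) it ends with a point. Since $\Phi_g$ is invariant under left multiplication by $N_s$, we have $\dim Y_1\le\dim N-\ell(s)$. Hence (ii) holds for $d=\dim N-\ell(s)+1$, and we apply (ii)$\Rightarrow$(i).

The implications (a)$\Rightarrow$(b) and (d)$\Rightarrow$(c) are trivial.
\end{proof}

In the setting of \cite{St,HL} the theorem takes the following form.

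\begin{corollary}
Let $s\in W$ have no nonzero fixed vector in $\h$. The conjugation map $N_+\times N_ss^{-1}\to N_+s^{-1}N_+$ is an isomorphism if and only if a power of $\bb(s)$ is divisible by $\bb(w_0)$. In particular, it is an isomorphism for $s$ if and only if it is one for $s^{-1}$.
\end{corollary}

\begin{proof}
Take $\Gamma_0=\emptyset$. Then $Z$ is finite and all representatives of $s^{-1}$ are $H$-conjugate, so $\kappa$ is a disjoint union of copies of the given map. Left and right divisibility by $\bb(w_0)$ are equivalent, and reversal of words exchanges $\bb(s)$ with $\bb(s^{-1})$.
\end{proof}

Now we express $\tau$ by regular functions on $G$. Let $\lambda=\sum_{\alpha_i\notin\Gamma_0}\omega_i$, which we also regard as a character of $P$. Let $v_\lambda$ be a highest weight vector of the irreducible representation of highest weight $\lambda$, and $(\cdot,\cdot)$ the contravariant form with $(v_\lambda,v_\lambda)=1$. For the roots $\beta$ of $\n$ choose root vectors with $\langle X_\beta,X_{-\beta}\rangle=1$, and put
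\begin{equation}\label{A}
A_\beta(g)=(v_\lambda,s^{-1}g^{-1}v_\lambda)\,(v_\lambda,sgX_{-\beta}v_\lambda),\qquad g\in G,
\end{equation}
\begin{equation}\label{series}
\overline\nu(g)=1+\sum_{k\geq1}\ \sum_{\beta_1,\ldots,\beta_k}
\frac{A_{\beta_1}(g)\cdots A_{\beta_k}(g)\,X_{\beta_1}\cdots X_{\beta_k}}
{\langle\lambda,\beta_1\rangle\langle\lambda,\beta_1+\beta_2\rangle\cdots\langle\lambda,\beta_1+\cdots+\beta_k\rangle}.
\end{equation}
The inner sum is over all sequences of roots of $\n$. The denominators are positive numbers, and the series is finite in every finite-dimensional representation.

\begin{proposition}\label{proj}
The variety $\cC$ is closed in $G$, and \eqref{series} defines a morphism $\overline\nu:G\to N$ which equals $\nu$ on $\cC$. Define an algebra endomorphism $\tau^*$ of $\CC[G]$ by
$$
(\tau^*\varphi)(g)=\varphi\bigl(\overline\nu(g)\,g\,\overline\nu(g)^{-1}\bigr).
$$
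Suppose that $\kappa$ is an isomorphism. Then $\Pi=(\tau^*)^d$ induces the projection operator $\CC[\cC]\to\CC[\cC]^N$, that is,
$$
(\Pi\varphi)(n^{-1}\sigma n)=\varphi(\sigma)\quad\text{for all }\varphi\in\CC[G],\ n\in N,\ \sigma\in\Sigma,
$$
if and only if $d$ satisfies \eqref{Bd}. This is always so for $d=\dim N-\ell(s)+1$.
\end{proposition}

\begin{proof}
Let $h_\lambda\in\h$ correspond to $\lambda$ under the Killing form. All roots of $\n$ are positive on $h_\lambda$. It is standard that $n\mapsto\Ad(n^{-1})h_\lambda-h_\lambda$ is then an isomorphism of varieties $N\to\n$. If $n$ is the preimage of $\sum A_\beta X_\beta$, then $[h_\lambda,n]=n\sum A_\beta X_\beta$ in the completed enveloping algebra of $\n$. For the weight components of $n$ this gives
$$
n_0=1,\qquad \langle\lambda,\mu\rangle n_\mu=\sum_\beta n_{\mu-\beta}A_\beta X_\beta .
$$
The solution of this recursion is \eqref{series}. Hence $\overline\nu$ is a morphism to $N$.

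Let $g=uzs^{-1}n\in\cC$. We have $\lambda(szs^{-1})=\lambda(z)$ by the definition of $Z$, and $s^{-1}N_+s\subset N_-N_+$. Therefore, for every vector $v$,
$$
(v_\lambda,sgv)=\lambda(z)(v_\lambda,nv),\qquad (v_\lambda,s^{-1}g^{-1}v_\lambda)=\lambda(z)^{-1}.
$$
It follows that $A_\beta(g)=(v_\lambda,nX_{-\beta}n^{-1}v_\lambda)=\langle\Ad(n^{-1})h_\lambda,X_{-\beta}\rangle$, so $\overline\nu(g)=n$.

The same formulas give $(v_\lambda,sgv_\lambda)(v_\lambda,s^{-1}g^{-1}v_\lambda)=1$ on $\cC$. Thus the closure of $\cC$ lies in the open set $\{g:(v_\lambda,sgv_\lambda)\ne0\}=s^{-1}\overline NLN$. In this set $\cC$ is closed by the proof of Lemma \ref{dec}.

Finally, $\tau$ preserves every $N$-orbit in $\cC$, and every orbit meets $\Sigma$ once. So $\Pi$ has the stated property if and only if $\tau^d(\cC)\subset\Sigma$, and Theorem \ref{main} applies.
\end{proof}

\section{Total positivity and the braid condition}\label{s3}

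In this section we finish the proof of Theorem \ref{main}. We first show that for a totally nonnegative gallery the map $\Psi_\bg$ detects the left divisors $\bb(w)$ of its type.

Let $N_{\ge0}$ be the monoid generated by the elements $x_i(a)$, $a\geq0$. Let $H_{>0}$ be the group generated by the elements $\alpha_i^\vee(a)$, $a>0$, and put $B_{\geq0}=H_{>0}N_{\geq0}$. Fix a reduced word $(j_1,\ldots,j_D)$ for $w_0$, and put
$$
x(a)=x_{j_1}(a_1)\cdots x_{j_D}(a_D),\qquad N_{>0}=x(\RR_{>0}^D).
$$
We use the following results of Lusztig \cite{L}.
\begin{enumerate}
\item[(T1)] For a reduced word $(i_1,\ldots,i_p)$ of $w$, the map $c\mapsto y_{i_1}(c_1)\cdots y_{i_p}(c_p)$ is injective on $\RR_{>0}^p$, and its image depends only on $w$.
\item[(T2)] The set $N_{>0}$ is open in $N_+(\RR)$, its closure is $N_{\geq0}$, and $N_{\geq0}N_{>0}\subset N_{>0}$.
\end{enumerate}
A rational function is \emph{subtraction-free} if it is a quotient of two nonzero polynomials with nonnegative real coefficients. Sums, products, quotients and compositions of such functions are subtraction-free.

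\begin{lemma}\label{word}
One has $B_{\geq0}\,y_i(\RR_{>0})\subset y_i(\RR_{>0})B_{\geq0}$. For any indices $k_1,\ldots,k_p$ and positive $a_1,\ldots,a_p,c$,
$$
\Psi_{y_i(c)}\bigl(x_{k_1}(a_1)\cdots x_{k_p}(a_p)\bigr)=x_i(a_0')\,x_{k_1}(a_1')\cdots x_{k_p}(a_p'),
$$
where the $a_q'$ are subtraction-free functions of $a_1,\ldots,a_p,c$.
\end{lemma}

\begin{proof}
The elements $x_k(a)$ and $y_i(c)$ commute for $k\neq i$. A calculation in $SL_2$ gives
$$
x_i(a)y_i(c)=y_i\Bigl(\frac c{1+ac}\Bigr)\alpha_i^\vee(1+ac)\,x_i\Bigl(\frac a{1+ac}\Bigr),
\qquad y_i(c)\in S(s_i)\,x_i(c^{-1}).
$$
Use the first relation to move $y_i$ to the left, then apply the second, and move all torus factors to the left.
\end{proof}

Call a gallery \emph{positive} if $g_k\in y_{i_k}(\RR_{>0})B_{\geq0}$ for all $k$. For such a gallery $\Psi_\bg$ preserves $N_{\geq0}$, by Lemma \ref{word} and \eqref{Psi}. The product of its terms lies in $y_{i_1}(\RR_{>0})\cdots y_{i_p}(\RR_{>0})B_{\geq0}$. By (T1) it follows that \emph{if $\bg$ is positive, the gallery $\bg'$ in Lemma \ref{gal} can be chosen positive}.

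A subtraction-free polynomial may have negative coefficients. Nevertheless it dominates each of its terms.

\begin{lemma}\label{dom}
Let $Q=\sum_\mu Q_\mu a^\mu$ be a subtraction-free Laurent polynomial in $a_1,\ldots,a_p$. There is a constant $C$ such that $|Q_\mu|a^\mu\leq C\,Q(a)$ for all $\mu$ and all $a\in\RR_{>0}^p$.
\end{lemma}

\begin{proof}
Write $Q=Q'/Q''$, where $Q',Q''$ have nonnegative coefficients. For $c\in[1,2]^p$ we have
$$
0<Q(c_1a_1,\ldots,c_pa_p)\leq2^{\deg Q'}Q(a).
$$
As a function of $c$ the middle term has coefficients $Q_\mu a^\mu$, and it lies in a fixed finite-dimensional space of Laurent polynomials. On that space each coefficient is bounded by a constant times the supremum norm on $[1,2]^p$.
\end{proof}

Let $\chi_i:N_+\to\CC$ be the homomorphism with $\chi_i(x_j(a))=\delta_{ij}a$, and put $\chi=\sum_i\chi_i$. The next lemma is a quantitative analogue of part (i) of the main Lemma of \cite{M}.

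\begin{lemma}\label{prop}
Suppose that $\ell(s_jw)>\ell(w)$. There is an index $k$ with $\ell(ws_k)>\ell(w)$ and the following property. For each positive gallery $\bg$ of type $\bb(w)$ there is $\varepsilon>0$ such that
$$
\chi_k(\Psi_\bg(n))\geq\varepsilon\chi_j(n)\quad\text{for all }n\in N_{\geq0}.
$$
\end{lemma}

\begin{proof}
Consider the regular functions
$$
\rho_k(g)=\frac d{da}\Big|_{a=0}\chi_k(\Psi_g(x_j(a))),\qquad g\in B_+wB_+ .
$$
By \eqref{Psi} we have $\rho_k(ghm)=\alpha_k(h)^{-1}\rho_k(g)$. Put $\hat f_k=\Ad(w)f_k$. By \eqref{diff}, for $u\in N(w)$ the number $\rho_k(uw)$ is a nonzero multiple of $\langle e_j,\Ad(u)\hat f_k\rangle$.

We claim that some $\rho_k$ is not identically zero. Suppose the contrary. Let $v$ be a highest weight vector of the irreducible representation of highest weight $\omega_j$. Let $V'$ be the sum of its weight spaces of weights other than $\omega_j$ and $\omega_j-\alpha_j$; this subspace is $N_-$-stable. For $u\in N(w)$ the element $\Ad(u)\hat f_k$ lies in $\mathfrak u=\Ad(w)\n_-$, so it has no component in $\h$. By assumption it has no component along $f_j$. Hence $u\hat f_kv=(\Ad(u)\hat f_k)v\in V'$. Since $wN_-w^{-1}\subset N_-N(w)$, we obtain $U(\mathfrak u)\hat f_kv\subset V'$ for all $k$. The elements $\hat f_k$ generate $\mathfrak u$, so $\mathfrak uv\subset V'$. But $f_j\in\mathfrak u$ because $w^{-1}\alpha_j>0$, and $f_jv\notin V'$. This proves the claim.

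Fix $k$ with $\rho_k\neq0$. Then $\hat f_k\notin\n_+$, so $w\alpha_k>0$ and $\ell(ws_k)>\ell(w)$.

Let $(i_1,\ldots,i_p)$ be the word of $\bg$, and put $y(c)=y_{i_1}(c_1)\cdots y_{i_p}(c_p)$. For $c\in(\CC^*)^p$ this element lies in $N_-\cap B_+wB_+$. By (T1) and a dimension count the cosets $y(c)B_+$ are dense in $B_+wB_+/B_+$. So $\rho_k(y(c))$ is a nonzero Laurent polynomial. The function
$$
Q(a,c)=\chi_k\bigl(\Psi_{y(c)}(x(a))\bigr)
$$
is a polynomial in $a$ and a Laurent polynomial in $c$, and it is subtraction-free by Lemma \ref{word}. If $j_q=j$, the coefficient of the monomial $a_q$ in $Q$ is $\rho_k(y(c))$. For fixed positive $c$, Lemma \ref{dom} therefore bounds $a_q$ by a constant times $Q(a,c)$. Summing over these $q$ we get $\chi_k(\Psi_{y(c)}(n))\geq\varepsilon'\chi_j(n)$ on $N_{>0}$ with $\varepsilon'>0$. By continuity this holds on $N_{\geq0}$.

Finally, the product of the terms of $\bg$ is $y(c)hm$ with $c$ positive, $h\in H_{>0}$ and $m\in N_{\geq0}$. By \eqref{Psi}, $\chi_k(\Psi_\bg(n))\geq\alpha_k(h)^{-1}\chi_k(\Psi_{y(c)}(n))$.
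\end{proof}

\begin{proposition}\label{detect}
Let $\bg$ be a positive gallery of type $b$, and let $w\in W$, $n_0\in N_{\geq0}$. If $\chi\circ\Psi_\bg$ is constant on $N(w)n_0$, then $b$ is left divisible by $\bb(w)$.
\end{proposition}

\begin{proof}
First we show, by induction on the length of $b$, that if $b$ is not left divisible by $\bb(s_j)$, then for some $\varepsilon>0$
\begin{equation}\label{lower}
\chi(\Psi_\bg(n))\geq\varepsilon\chi_j(n),\qquad n\in N_{\geq0}.
\end{equation}
This is clear for $b=1$. Otherwise write $b=\bb(w_1)b'$ with $w_1\in W$ of maximal length. Then $w_1\ne1$ and $\ell(s_jw_1)>\ell(w_1)$. We may assume that $\bg$ is the concatenation of positive galleries of types $\bb(w_1)$ and $b'$. Apply Lemma \ref{prop} to the first of them. It gives an index $k$ with $\ell(w_1s_k)>\ell(w_1)$, and by maximality $b'$ is not left divisible by $\bb(s_k)$. The inequality of that lemma and the induction hypothesis for $b'$ and $k$ yield \eqref{lower}.

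Now we prove the proposition by induction on $\ell(w)$, the case $w=1$ being trivial. Write $w=s_jw'$ with $\ell(w')<\ell(w)$. The elements $x_j(a)n_0$, $a\geq0$, lie in $N(w)n_0\cap N_{\geq0}$, and $\chi_j$ is unbounded on them. So \eqref{lower} fails, and $b=\bb(s_j)b'$. We may assume that $\bg=(g_1,\bg')$ with $g_1\in y_j(\RR_{>0})B_{\geq0}$ and $\bg'$ positive of type $b'$.

Write $n_0g_1=\sigma n_1$, where $\sigma\in S(s_j)$ and $n_1=\Psi_{g_1}(n_0)\in N_{\geq0}$. For $u\in N(w')$ we have $\sigma u\sigma^{-1}\in N(w)$ and $\Psi_{g_1}(\sigma u\sigma^{-1}n_0)=un_1$. Hence $\chi\circ\Psi_{\bg'}$ is constant on $N(w')n_1$. By induction $b'$ is left divisible by $\bb(w')$.
\end{proof}

Next we construct the family of maps mentioned in the introduction. Choose a cocharacter $\gamma:\CC^*\to H$ such that $\alpha_i(\gamma(t))$ is $1$ for $\alpha_i\in\Gamma_0$ and a positive power of $t$ for $\alpha_i\notin\Gamma_0$. The map $\theta_t(n)=\gamma(t)n\gamma(t)^{-1}$ is polynomial in $(t,n)\in\CC\times N_+$, and at $t=0$ it is the projection $\theta_0$.

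Let $y=y_{i_1}(1)\cdots y_{i_p}(1)$, where $(i_1,\ldots,i_p)$ is a reduced word for $s^{-1}$. Fix $n_0\in N_{>0}$. If $h\in H_{>0}$ and all $\alpha_i(h)$ are large, then
$$
u_0=\theta_0(\Psi_{yh}(n_0))=h^{-1}\theta_0(\Psi_y(n_0))h
$$
is close to $1$. By (T2) we can fix $h$ so that $m=u_0^{-1}n_0\in N_{>0}$. Define
$$
F_t:N_+\to N_+,\qquad F_t(n)=\theta_t(\Psi_{yh}(n))\,m .
$$
This map is polynomial in $(t,n)$ and is defined over $\RR$. By \eqref{PsiPhi}, for $u\in N$ we have $F_t(un_0)=u_0\,\theta_t(\Phi_{n_0yh}(u))\,m$. Hence
\begin{equation}\label{coset}
F_t(Nn_0)\subset Nn_0,\qquad F_0(Nn_0)=\{n_0\}.
\end{equation}
For $t\neq0$ put $g_t=n_0yh\gamma(t)^{-1}mn_0^{-1}\in B_+s^{-1}B_+$. Then $\Psi_{g_t}(u)=F_t(un_0)n_0^{-1}$ lies in $N$ for $u\in N$, so \eqref{PsiPhi} gives
\begin{equation}\label{FPhi}
F_t(un_0)=\Phi_{g_t}(u)\,n_0,\qquad u\in N .
\end{equation}
Finally, $F_1=\Psi_{yhm}$, so $F_1^d=\Psi_\bg$ for a positive gallery of type $\bb(s^{-1})^d$. Proposition \ref{detect} with $w=w_P$ shows that
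\begin{equation}\label{goal}
\text{if $\chi\circ F_1^d$ is constant on $Nn_0$, then \eqref{Bd} holds.}
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{main}]
Recall that (ii) and (b) extend from $\cC$ to $\tC$. The implication (ii)$\Rightarrow$(i) now follows from \eqref{FPhi} and \eqref{goal}.

Assume (b). By Lemma \ref{dec} the source and the target of the injective morphism $\widetilde\kappa$ are isomorphic smooth irreducible varieties. It is bijective by the Ax--Grothendieck theorem, and hence an isomorphism by Zariski's main theorem. We deduce (c) in four steps.

\emph{Step 1: the fixed point is polynomial in $t$.} By \eqref{FPhi}, for $t\neq0$ the map $F_t$ has a unique fixed point $n(t)$ in $Nn_0$, and $n(t)$ is regular on $\CC^*$. Identify $\n$ with $Nn_0$ by $X\mapsto\exp(X)n_0$. By \eqref{coset} the restriction of $F_t$ takes the form
\begin{equation}\label{tE}
X\mapsto tE(t,X)
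\end{equation}
with a polynomial map $E$. The implicit function theorem gives a fixed point which is holomorphic near $t=0$ and vanishes at $0$. By uniqueness it coincides with $n(t)$. Thus $n(t)$ is polynomial in $t$, and $n(0)=n_0$. Uniqueness also shows that $n(t)$ is real for real $t$. Let $d_0$ be the degree of the polynomial $\chi(n(t))$.

\emph{Step 2: the fixed point is totally positive.} If $t\geq0$ and $n(t)\in N_{\geq0}$, then
$$
n(t)=F_t(n(t))\in N_{\geq0}m\subset N_{>0}.
$$
By (T2) the set of such $t$ is both closed and open in $[0,\infty)$, and it contains $0$. So $n(t)\in N_{>0}$ for all $t\geq0$. For $t>0$ the map $\theta_t\circ\Psi_{yh}$ preserves $N_{>0}$, by Lemma \ref{word} and (T2). Therefore
$$
n(t)=x(a(t))\,m\quad\text{for some }a(t)\in\RR_{>0}^D\qquad(t>0).
$$

\emph{Step 3: the degrees of the iterates are bounded.} Fix $d\geq1$. By Lemma \ref{word} the polynomial
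$$
Q(a,a',t)=\chi\bigl(F_t^d(x(a)x(a'))\bigr)
$$
is subtraction-free. Write $m=x(a^0)$ with $a^0\in\RR_{>0}^D$. Since $n(t)$ is fixed by $F_t$, we have $Q(a(t),a^0,t)=\chi(n(t))$ for $t>0$. Consider a monomial of $Q$ which does not involve $a$ and has degree $k$ in $t$. Lemma \ref{dom} at the points $(a(t),a^0,t)$ bounds $t^k$ by a constant times $\chi(n(t))$ for all $t>0$. Hence $k\leq d_0$.

Thus $\chi(F_t^d(x(a')))=Q(0,a',t)$ has degree at most $d_0$ in $t$. As $N_{>0}$ is Zariski dense in $N_+$,
\begin{equation}\label{deg}
\deg_t\chi(F_t^d(n))\leq d_0\quad\text{for all }n\in N_+,\ d\geq1 .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{tE}, if two polynomial curves in $Nn_0$ agree modulo $t^k$, then their images under $F_t$ agree modulo $t^{k+1}$. So $F_t^d(n)\equiv n(t)$ modulo $t^d$ for every $n\in Nn_0$. Take $d=d_0+1$. The polynomial $\chi(F_t^d(n))-\chi(n(t))$ is divisible by $t^d$, and by \eqref{deg} its degree is less than $d$. Hence it is zero. Setting $t=1$ and applying \eqref{goal}, we obtain (c).
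\end{proof}

\begin{remark}\label{A6}
The example of \cite{M} mentioned in the introduction is
$$
s=s_2s_3s_4s_5s_6s_1s_2s_3s_4s_5s_3s_2
$$
for $G=SL_7$ and $\Gamma_0=\emptyset$. It does not satisfy (c). We check, without using Theorem \ref{main}, that it does not satisfy (a).

The permutation $s$ sends $1,\ldots,7$ to $3,6,4,5,7,1,2$. Represent it by the permutation matrix and define $g\in\Sigma$ by $g^{-1}=s(1+aE_{23}+bE_{24})$. The operator $d_1\Phi_g=P_+\Ad(g^{-1})$ annihilates $\n_s$, which contains $E_{36}$, $E_{47}$ and $E_{57}$. Modulo $\n_s$ it acts by
$$
E_{12}\mapsto-aE_{34}-bE_{35},\quad E_{34}\mapsto E_{45},\quad E_{35}\mapsto aE_{67},\quad E_{45}\mapsto bE_{67},\quad E_{67}\mapsto E_{12}.
$$
If $2ab=-1$, it fixes the class of $E_{12}+E_{67}-aE_{34}-bE_{35}-aE_{45}$. So it has an eigenvector $X\in\n_+$ with eigenvalue $1$. Then $\nu(e^{tX}ge^{-tX})=\Phi_g(e^{tX})e^{-tX}$ has zero derivative at $t=0$. The curve $e^{tX}ge^{-tX}$ is therefore tangent to $\Sigma$, and the differential of $\kappa$ at $(1,g)$ is not injective.
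\end{remark}

\section{The Poisson bracket of q-W algebras}\label{s4}

In this section we compute the reduced bracket. We assume only that $\kappa$ is an isomorphism. By Theorem \ref{main} we can fix $d$ satisfying \eqref{Bd}, and we put $\Pi=(\tau^*)^d$.

Let $\tf$ be the centre of $\lf$ and $\h'=(1-s)\tf$, so that $\lf=\z\oplus\h'$ is an orthogonal decomposition. If $s$ fixes the roots of $L$, then $\h'=(1-s)\h$, as in \cite{S2}. Let $P_{\h'}$ be the orthogonal projection onto $\h'$. The operator
$$
r=P_+-P_--\frac{1+s}{1-s}P_{\h'}
$$
is a skew-symmetric solution of the modified classical Yang--Baxter equation.

For $\varphi\in\CC[G]$ define $\nabla\varphi(g)\in\g$ by $\langle\nabla\varphi(g),X\rangle=\frac d{dt}\big|_{t=0}\varphi(e^{tX}g)$. At a given point $g$ we write
$$
X'=\Ad(g^{-1})X,\qquad \partial X=X-X'.
$$
The Semenov-Tian-Shansky Poisson bracket \cite{STS}, normalized as in \cite{S2}, is $\{\varphi,\psi\}_*(g)=\pi_g(\nabla\varphi,\nabla\psi)$, where
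\begin{equation}\label{pi}
\begin{split}
\pi_g(X,Y)&=-\langle r\partial X,\partial Y\rangle+\langle X,Y'\rangle-\langle X',Y\rangle\\
&=-\langle r\partial X+X+X',\partial Y\rangle .
\end{split}
\end{equation}
A covector $X$ annihilates the tangent space to the $N$-orbit of $g$ if and only if $\partial X\in\n^\perp=\p$.

Let $\mathcal I\subset\CC[G]$ be the ideal of $\cC$, and $\mathcal A$ the algebra of functions whose restrictions to $\cC$ are $N$-invariant. The following lemma is known from \cite{S1,M} when $s$ fixes the roots of $L$. We include a proof which covers our setting.

\begin{lemma}\label{red}
Let $g\in\cC$. If $X$ is conormal to $\cC$ at $g$ and $\partial Y\in\p$, then $\pi_g(X,Y)=0$. Moreover, $\{\mathcal I,\mathcal A\}_*\subset\mathcal I$ and $\{\mathcal A,\mathcal A\}_*\subset\mathcal A$.
\end{lemma}

\begin{proof}
The variety $\cC$ is stable under left and right multiplication by $NZ$. Hence $X,X'\in(\n+\z)^\perp=\h'+\n$. Let $X\in h+\n$ with $h\in\h'$, and write $g=n_1zs^{-1}n_2$. Comparing the $\h$-components in $\Ad(n_2)X'=\Ad(sz^{-1}n_1^{-1})X$ gives $X'\in sh+\n$. As $r(1-s)h=-(1+s)h$, we get $r\partial X+X+X'\in\n$. By \eqref{pi} this proves the first assertion and the first inclusion.

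The restriction of the form $\langle r\,\cdot,\cdot\rangle$ to $\p$ factors through $\p/\n$, so it is $N$-invariant. Let $c_n$ be conjugation by $n\in N$. For $\varphi,\psi\in\mathcal A$, formula \eqref{pi} now gives $\{\varphi,\psi\}_*\circ c_n=\{\varphi\circ c_n,\psi\circ c_n\}_*$ on $\cC$. The differences $\varphi\circ c_n-\varphi$ and $\psi\circ c_n-\psi$ lie in $\mathcal I$, so the right-hand side equals $\{\varphi,\psi\}_*$ on $\cC$.
\end{proof}

Thus $\CC[\Sigma]\simeq\mathcal A/\mathcal I$ is a Poisson algebra, the Poisson q-W algebra. To describe its bracket, introduce for $g\in\Sigma$ the operators
$$
M_g=P_\n\Ad(g^{-1})|_\n,\qquad \overline M_g=P_{\opn}\Ad(g)|_{\opn}.
$$
They are adjoint to each other with respect to the Killing form. By \eqref{diff} and Theorem \ref{main}(ii) we have $M_g^d=0$, and hence $\overline M_g^d=0$. Put
\begin{equation}\label{R}
R_g=r+2\sum_{k=0}^{d-1}\bigl(\overline M_g^kP_{\opn}-M_g^kP_\n\bigr).
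\end{equation}
This operator depends polynomially on $g$. It agrees with $r$ on $\lf$, and on $\n$ and $\opn$ it is given by Cayley transforms:
$$
R_g|_\n=-\frac{1+M_g}{1-M_g},\qquad R_g|_{\opn}=\frac{1+\overline M_g}{1-\overline M_g}.
$$
The proof below is a Dirac bracket calculation. In other settings such calculations are known to produce r-matrices depending on a point; see \cite{FGP}.

\begin{theorem}\label{bracket}
Let $\varphi,\psi\in\CC[G]$ be arbitrary, let $g\in\Sigma$, and put $X=\nabla\varphi(g)$, $Y=\nabla\psi(g)$. Then
\begin{equation}\label{br}
\{\varphi|_\Sigma,\psi|_\Sigma\}(g)=\{\Pi\varphi,\Pi\psi\}_*(g)
=-\langle R_g\partial X,\partial Y\rangle+\langle X,Y'\rangle-\langle X',Y\rangle .
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{proj} the function $\Pi\varphi$ lies in $\mathcal A$ and agrees with $\varphi$ on $\Sigma$. This gives the first equality.

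Since $sg\in\overline NL$, the subspace $\mathfrak v=\Ad(g)\opn$ equals $\Ad(s^{-1})\opn$. It is an isotropic sum of root spaces, it lies in $\n+\opn$, and it contains $\n_s$. So it is orthogonal to $\n_s+\z$, which is the tangent space $T_g\Sigma$ in the right trivialization. Put
$$
\xi=(1-\overline M_g)^{-1}P_{\opn}\partial X,\quad \eta=(1-\overline M_g)^{-1}P_{\opn}\partial Y,\quad U=\Ad(g)\xi,\quad V=\Ad(g)\eta .
$$
Then $U,V\in\mathfrak v$, and
$$
P_{\opn}\partial(X+U)=P_{\opn}\partial X-(1-\overline M_g)\xi=0 .
$$
Thus the covector $X+U$ agrees with $X$ on $T_g\Sigma$ and vanishes on the tangent space to the $N$-orbit. These two spaces span $T_g\cC$, so $X+U-\nabla(\Pi\varphi)(g)$ is conormal to $\cC$. The same is true for $Y+V$ and $\psi$. By Lemma \ref{red} the required bracket equals
\begin{equation}\label{three}
\pi_g(X+U,Y+V)=\pi_g(X,Y)-\pi_g(V,X)+\pi_g(U,Y+V).
\end{equation}

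We have $U\in\n+\opn$ and $U'=\xi\in\opn$. Hence $r\partial U+U+U'=2P_\n U+2\xi$, and similarly for $V$. Using \eqref{pi} and $\partial(Y+V)\in\p$, we obtain
\begin{align*}
-\pi_g(V,X)&=2\langle P_\n V,\partial X\rangle+2\langle\eta,\partial X\rangle,\\
\pi_g(U,Y+V)&=-2\langle\xi,\partial Y\rangle-2\langle\xi,V\rangle .
\end{align*}
Both $V$ and $P_{\opn}U$ lie in the isotropic space $\mathfrak v$, so
$$
\langle P_\n V,\partial X\rangle=\langle V,P_{\opn}\partial X\rangle=\langle V,\xi-P_{\opn}U\rangle=\langle V,\xi\rangle .
$$
Therefore \eqref{three} equals $\pi_g(X,Y)+2\langle\eta,\partial X\rangle-2\langle\xi,\partial Y\rangle$. By adjointness $\langle\eta,\partial X\rangle=\langle(1-M_g)^{-1}P_\n\partial X,\partial Y\rangle$. Expanding both inverses in finite geometric series gives \eqref{br}.
\end{proof}

\begin{remark}\label{SL3}
The extensions $\varphi,\psi$ in \eqref{br} are arbitrary. So one may take for $X,Y$ the gradients on the group $N_sZ$, with values in the sum of $\z$ and the root spaces opposite to $\n_s$. With this choice, the formula of \cite[Proposition 3.3]{S2} is \eqref{br} with $r$ in place of $R_g$. The following example shows that the sum in \eqref{R} cannot be omitted.

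Take $G=SL_3$ and $\Gamma_0=\emptyset$, and use the trace form, which only rescales the bracket. Let
$$
s^{-1}=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix},\qquad
g=(1+aE_{12}+bE_{13})s^{-1}=\begin{pmatrix}a&b&1\\1&0&0\\0&1&0\end{pmatrix}.
$$
The coordinates $a=\operatorname{tr}g$ and $b=-\operatorname{tr}g^{-1}$ are restrictions of class functions, so $\{a,b\}=0$ by \eqref{pi}. Their gradients on $N_s$ are $X=E_{21}$ and $Y=E_{31}$. We find
$$
\partial X=\begin{pmatrix}-a&-b&-1\\1&0&0\\a^2&ab&a\end{pmatrix},\qquad
\partial Y=\begin{pmatrix}0&0&0\\-a&-b&-1\\1+ab&b^2&b\end{pmatrix},
$$
and $\langle X,Y'\rangle-\langle X',Y\rangle=-1$, $\langle r\partial X,\partial Y\rangle=2ab-1$. So the formula with $r$ gives $-2ab$. On the other hand, $M_gE_{23}=E_{12}$, $\overline M_gE_{21}=E_{32}$, and these operators annihilate the other root vectors. Hence $\langle R_g\partial X,\partial Y\rangle=-1$, and \eqref{br} gives the correct value $0$.
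\end{remark}

\end{document}
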